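\documentclass[oneside,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb A}
\newcommand{\bF}{\mathbb F}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fm}{\mathfrak m}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\qk}{\mathbf k}
\newcommand{\lbar}{\overline}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Sym}{Sym}
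\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\val}{val}

\title[A short proof of the dimension formula]{A short proof of the Gelfand--Kirillov dimension formula for inner forms of~$\GL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dotto and Le Hung on the Gelfand--Kirillov dimension of Hecke eigenspaces in the mod~$p$ cohomology of a totally definite quaternion algebra.
The lower bound comes from counting the conjugates of one character.
The upper bound follows Sorgdrager in using the Casimir operator, and passes to characteristic~$p$ by the Artin--Rees lemma.
The proof needs neither patching nor any genericity assumption.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction.}

Let $p\geq 5$ be a prime, let $F$ be a totally real field, and let $v\mid p$ be a place such that $F_v/\bQ_p$ is unramified.
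Take a totally definite quaternion algebra $D/F$, split or not at~$v$, a compact open subgroup $K^v\subset (D\otimes_F\bA_F^{\infty,v})^\times$, and a large finite field $\bF$ of characteristic~$p$.
The group $D_v^\times$ acts by right translation on the space of locally constant functions
\[
\pi:=C^\infty\bigl(D^\times\backslash (D\otimes_F\bA_F^\infty)^\times/K^v,\bF\bigr),
\]
and commutes with the Hecke operators $T_w,S_w$ at the places $w$ outside a finite set.
A system of eigenvalues for these operators, viewed as a maximal ideal $\fm$ with residue field~$\bF$, cuts out an admissible subrepresentation $\pi[\fm]$.
If the latter is not zero, then $\fm$ determines a semisimple representation $\lbar r_\fm:\Gal_F\to\GL_2(\bF)$.
The purpose of this paper is to give a short proof of the following formula for the canonical, or Gelfand--Kirillov, dimension of~$\pi[\fm]$.

\begin{thm}\label{main}
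If $\pi[\fm]\neq 0$ and $\lbar r_\fm$ is absolutely irreducible, then $\dim_{D_v^\times}\pi[\fm]=[F_v:\bQ_p]$.
\end{thm}

Dotto and Le Hung \cite[Theorem~1.1]{DL} prove this formula assuming genericity at the places above~$p$, the Taylor--Wiles condition, smoothness of the lifting rings at the ramified places away from~$p$, and minimality of the level.
Their precise statement involves types away from~$v$ and an auxiliary Hecke operator.
Theorem~\ref{precise} below allows both, and so contains their result in full.

\begin{rmk}\label{history}
Under hypotheses like those of \cite{DL}, the split case is due to \cite{BHHMS,HW1}, and the non-split case with $F_v=\bQ_p$ to \cite{HW2}.
All these papers derive the upper bound from multiplicity one theorems for patched modules, and the lower bound from patching and \cite{GN}.

A second approach has appeared since, and is the closest to ours.
Sorgdrager \cite{Sor} bounds the dimension of a Banach representation with an infinitesimal character, by showing that a graded module attached to its reduction is killed by a power of a ``Casimir ideal''.
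His thesis \cite[proof of Theorem~5.3.1]{SorThesis}, together with \cite{DPS}, gives the same annihilation for $\pi[\fm]$ whenever $\lbar r_\fm$ is absolutely irreducible, at least for split~$D_v$.
(We know the thesis only through the account in \cite[Section~1]{DLLM}.)
Zhao \cite{Zhao} proves that every infinite-dimensional representation with a central character and this annihilation property has dimension exactly $[F_v:\bQ_p]$.
These works also allow $p=3$ and ramified~$F_v$.
Thus our contribution is the proof, rather than the weakening of the hypotheses.
\end{rmk}

Here is an outline of the argument.
Let $H$ be a small compact open subgroup of the norm one group of~$D_v$, and let $q$ be the order of the residue field of~$F_v$.
Completed homology, localized at~$\fm$, is a finite free module $M$ over the $p$-adic Iwasawa algebra $\Lambda$ of~$H$, and $M/\fm M$ is dual to~$\pi[\fm]$.
We have to show that the invariants of $\pi[\fm]$ under the $n$-th congruence subgroup $H_n$ have dimension comparable to~$q^n$.

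The lower bound uses only the freeness of~$M$.
The abelian group $H_n/H_{2n}$ has a character with about $q^{2n}$ conjugates under~$H$.
By freeness, some eigenform lifting $\fm$ transforms by this character.
Its Hecke eigenspace in characteristic zero therefore has dimension at least a constant times~$q^{2n}$, and we reduce that eigenspace modulo~$p$.

For the upper bound we write each Casimir operator in two ways.
Expanding logarithms gives a series $\sum_h p^{-h}\theta_h$, where the $\theta_h\in\Lambda$ have explicit leading terms whose degrees grow exponentially with~$h$.
On the other hand, the Casimir eigenvalue of an eigenform can be read off from its Hodge--Tate weights, so by Sen's theory it is a power series $c$ in finitely many elements of the completed Hecke algebra.
One would like to multiply the identity
\[
\sum\nolimits_h p^{-h}\theta_h=c
\]
by a large power $p^h$, reduce modulo~$\fm$, and conclude that the leading term of $\theta_h$ kills $\gr(M/\fm M)$.
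The difficulty is that both sides have unbounded denominators.
We remove them by applying the Artin--Rees lemma twice, once for each side.
Two consecutive values of $h$ then give enough relations.

\begin{rmk}\label{credit}
The comparison of the Casimir operator with the Sen polynomial, by density of algebraic vectors, is the idea of Dospinescu, Pa\v{s}k\=unas and Schraen \cite{DPS}.
The idea of extracting several leading terms from one Casimir operator, and the choice of group and weights that makes it work, are Sorgdrager's \cite{Sor}.
The resulting relations are essentially those of \cite{BHHMS}.
The torus in Proposition~\ref{upper} is the one used in \cite{Zhao}.
Our lower bound is a quantitative form of the argument by which Breuil and Diamond obtain infinite length from types of large dimension \cite[Corollaire~3.2.4]{BD}.

None of the results just listed is used as an input, and the simplification is twofold.
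First, Lemma~\ref{orbit} and Proposition~\ref{lower} replace both patching and the faithfulness theorem of \cite{Zhao}, which rests on control theorems for ideals in Iwasawa algebras.
Second, the method of \cite{Sor} compares graded modules over Banach distribution algebras of varying radii, using a tower of subgroups and a torsion-freeness theorem, and it must then be extended to families to reach~$\pi[\fm]$.
We use one filtration on $\Lambda$ and form no modules over distribution algebras: Lemma~\ref{AR} takes the place of these steps, including the passage to families.
Apart from standard algebra, we quote only classical theorems of Lazard, Amice, Sen and Kiehl, and the basic properties of the Galois representations attached to Hilbert modular forms.
We do not recover the multiplicity one theorems of \cite{DL}, which say more than the dimension formula.
\end{rmk}

\subsection{Notation and preliminaries.}
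Let $L/\bQ_p$ be unramified of degree~$f$, and put $q=p^f$.
Let $E/\bQ_p$ be a finite extension into which the unramified quadratic extension of $L$ embeds, with ring of integers~$\cO$, uniformizer~$\varpi$ and residue field~$\bF$.
Enlarging $E$ does not affect our results.
We normalize the valuation by $\val(p)=1$, and write $\cJ$ for the set of embeddings $L\to E$.
A group as a subscript denotes coinvariants.

\subsubsection{Quaternion algebras.}
Let $B$ be a quaternion algebra over~$L$.
It has a basis $1,\qi,\qj,\qk$ with
\[
\qi^2=u\in\cO_L^\times,\qquad \qj^2=p,\qquad \qk=\qi\qj=-\qj\qi,
\]
and it is split exactly when $u$ is a square.
We never need to distinguish the two cases.
Let $\fA$ be the $\cO_L$-span of this basis, and put
\[
U_n:=1+p^n\fA\quad(n\geq1),\qquad U:=1+p^2\qj\fA .
\]
Let $H_n\subset U_n$ and $H\subset U$ be the subgroups of reduced norm one.
Since $p$ is odd,
\begin{equation}\label{centre}
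U_n=H_n\times(1+p^n\cO_L),\qquad U=H\times(1+p^3\cO_L).
\end{equation}
The group $H$ is torsion-free and pro-$p$, and $H_n$ is an open normal subgroup of $H$ for $n\geq3$.
We have
\[
H=\exp(\cO_LX\oplus\cO_LY\oplus\cO_LZ),\qquad X:=p^2\qj,\quad Y:=p^2\qk,\quad Z:=p^3\qi .
\]

\subsubsection{Canonical dimension.}\label{dimension}
The group $U_1$ is uniform, and $U_{n+1}=U_1^{p^n}$.
Hence, by \cite[Proposition~2.18]{EP}, the canonical dimension of a nonzero admissible smooth $\bF$-representation $\Pi$ of $B^\times$ is the unique integer $d$ such that $p^{-dn}\dim_\bF\Pi^{U_n}$ stays between two positive constants as $n\to\infty$.

\subsubsection{Algebraic representations.}
For $\sigma\in\cJ$ we have $B\otimes_{L,\sigma}E\cong M_2(E)$.
The irreducible algebraic $E$-representations of $B^\times/L^\times$, viewed as a group over~$\bQ_p$, are
\[
V_\lambda:=\bigotimes_{\sigma\in\cJ}\bigl(\Sym^{2\lambda_\sigma}E^2\otimes{\det}^{-\lambda_\sigma}\bigr),\qquad \lambda\in\bZ_{\geq0}^{\cJ}.
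\]
The Lie algebra $\mathfrak g$ of $H$ is the trace zero part of~$B$.
For $A\in\mathfrak g$, let $A_\sigma$ be its $\sigma$-component in $\mathfrak g\otimes_{\bQ_p}E=\bigoplus_\sigma\mathfrak{sl}_2(E)$.
Write $u_\sigma=\sigma(u)$.
The basis $\qi,\qj,\qk$ is orthogonal for the trace form, so the Casimir element of the $\sigma$-th factor is
$u_\sigma^{-1}\qi_\sigma^2+p^{-1}\qj_\sigma^2-(pu_\sigma)^{-1}\qk_\sigma^2$, with squares taken in the enveloping algebra.
It acts on $\Sym^nE^2$ by $n(n+2)$.
We work with its multiple
\begin{equation}\label{Casimir}
\Omega_\sigma:=Z_\sigma^2+p(u_\sigma X_\sigma^2-Y_\sigma^2),
\end{equation}
which acts on $V_\lambda$ by the scalar
\begin{equation}\label{eigenvalue}
\Omega_\sigma(\lambda):=p^6u_\sigma\bigl((2\lambda_\sigma+1)^2-1\bigr).
\end{equation}

\section{The group $H$ and its Iwasawa algebra.}

\subsection{A character with many conjugates.}

\begin{lemma}\label{orbit}
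For every $n\geq3$, some character $H_n/H_{2n}\to\lbar E^\times$ has at least $q^{2n-12}$ conjugates under~$H$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a primitive $p^n$-th root of unity, and define a character of $U_n/U_{2n}\cong\fA/p^n\fA$ by
\[
\chi(1+p^nA):=\zeta^{\Tr_{L/\bQ_p}\Trd(\qi A)}.
\]
By \eqref{centre}, the number of $H$-conjugates of $\chi|_{H_n}$ is the index in $U$ of the stabilizer of~$\chi$.
The form $\Trd(AA')$ on $\fA$ has Gram matrix $\operatorname{diag}(2,2u,2p,-2up)$, and $L$ is unramified.
So if $g\in U$ fixes~$\chi$, then $g\qi g^{-1}-\qi\in p^{n-1}\fA$.
Equivalently $g\qi-\qi g\in p^{n-1}\fA$, which says that the coefficients of $\qj$ and $\qk$ in $g$ are divisible by~$p^{n-1}$.

The additive Haar measure giving $\fA$ volume one restricts to a Haar measure on~$U$, of total volume~$q^{-10}$.
We have just seen that the stabilizer has volume at most $q^{2-2n}$, and the lemma follows.
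\end{proof}

\subsection{The filtration.}\label{filtration}
Let $\Lambda:=\cO[\![H]\!]$, a local ring.
Choose a $\bZ_p$-basis $\xi_1,\dots,\xi_f$ of~$\cO_L$, and define elements of $\Lambda$ by
\[
x_i:=[\exp(\xi_iX)]-1,\qquad y_i:=[\exp(\xi_iY)]-1,\qquad z_i:=[\exp(\xi_iZ)]-1.
\]
Give $x_i,y_i$ weight~$1$ and $z_i$ weight~$2$.
List these elements as $b_1,\dots,b_{3f}$, and let $\|\alpha\|$ be the weight of the monomial $b^\alpha=b_1^{\alpha_1}\cdots b_{3f}^{\alpha_{3f}}$.

The function $\omega(g):=\sup\{n:g\in U_{n+1}\}$ is a $p$-valuation on~$H$.
The group elements $1+b_i$ form an ordered basis, on which $\omega$ takes the weights just assigned.
Since $[U_m,U_n]\subset U_{m+n}$, we have $\omega([g,g'])\geq\omega(g)+\omega(g')+1$, so the graded Lie algebra of $H$ is abelian.
Lazard's theorem (\cite[III.2.3]{Laz}, \cite[Sections~26 and~28]{Sch}), tensored from $\bZ_p$ to~$\cO$, now gives the following.
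\begin{enumerate}
\item Every element of $\Lambda$ has a unique expansion $\sum_\alpha a_\alpha b^\alpha$ with $a_\alpha\in\cO$, and every such series converges in~$\Lambda$.
\item The open ideals
\[
\Lambda_d:=\Bigl\{\sum a_\alpha b^\alpha\in\Lambda:\val(a_\alpha)+\|\alpha\|\geq d\text{ for all }\alpha\Bigr\}\qquad(d\in\bZ)
\]
define the topology of $\Lambda$ and satisfy $\Lambda_d\Lambda_{d'}\subset\Lambda_{d+d'}$.
The ring $\gr\Lambda$ is the commutative polynomial ring over $\cO/p$ on the symbols of $p,b_1,\dots,b_{3f}$.
\end{enumerate}
A complete filtered ring with Noetherian graded ring is Noetherian and has Noetherian Rees ring \cite[Chapter~II, Sections~1--2]{LvO}.
Thus $\Lambda$ and $\bigoplus_{d\in\bZ}\Lambda_d$ are left Noetherian.

\subsection{Clearing denominators.}
We use the Artin--Rees lemma in the following form.

\begin{lemma}\label{AR}
Let $A$ be a ring with a decreasing multiplicative filtration $(A_d)_{d\in\bZ}$, such that $A_0=A$ and $\bigoplus_dA_d$ is left Noetherian.
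Let $N$ be a finitely generated $A$-module without $p$-torsion.
Then there is an integer $a\geq1$ such that, inside $N[1/p]$,
\[
N\cap\sum_{l\geq0}p^{-l}A_{d+al}N=A_dN\qquad\text{for all }d\geq0 .
\]
\end{lemma}

\begin{proof}
The module $\bigoplus_dA_dN$ is finitely generated over $\bigoplus_dA_d$.
So its submodule $\bigoplus_d(pN\cap A_dN)$ is generated in degrees at most~$a$, for some $a\geq1$.
This gives $pN\cap A_{d+a}N\subset pA_dN$ for all~$d$.

Suppose that $\sum_{l=0}^sp^{-l}n_l\in N$, with $n_l\in A_{d+al}N$ and $s\geq1$.
Multiplying by $p^s$ shows that $n_s\in pN$, hence $n_s\in pA_{d+a(s-1)}N$.
So the last term can be absorbed in the previous one, and we conclude by induction on~$s$.
\end{proof}

The next lemma turns an identity between infinite series on the representations $V_\lambda$ into a statement about finite sums.
Limits over a countable index set are taken along the complements of its finite subsets.

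\begin{lemma}\label{density}
Let $M$ be a finite free $\Lambda$-module.
Let $m_\iota\in p^{-l_\iota}\Lambda_{d_\iota}M$ be a countable family, where $l_\iota,d_\iota\geq0$, $d_\iota\to\infty$ and $l_\iota/d_\iota\to0$.
Then $\sum_\iota\phi(m_\iota)$ converges for all $\lambda$ and all $\phi\in\Hom_\Lambda(M,V_\lambda)$.
If all these sums vanish, then for any integers $a,d\geq1$, every sufficiently large finite partial sum of the family lies in
\[
pM+\sum_{l\geq0}p^{-l}\Lambda_{d+al}M .
\]
\end{lemma}

\begin{proof}
Taking coordinates, we may assume $M=\Lambda$.
For $0<\epsilon\leq1$ and a formal series with coefficients in~$E$, put
\[
\val_\epsilon\Bigl(\sum a_\alpha b^\alpha\Bigr):=\inf_\alpha\bigl(\val(a_\alpha)+\epsilon\|\alpha\|\bigr).
\]
Then $\val_\epsilon(m_\iota)\geq\epsilon d_\iota-l_\iota\to\infty$.
So $\sum_\iota m_\iota$ converges, for every $\val_\epsilon$, to a formal series $\mu$ with $\val_\epsilon(\mu)>-\infty$.

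Recall Amice's theorem (\cite{Ami}, see also \cite[Section~4]{ST}).
A continuous function on $\bZ_p^n$ is locally analytic if and only if its Mahler coefficients decay exponentially.
In that case its Mahler series converges in the space of locally analytic functions.
The continuous linear forms on that space are given by pairing the Mahler coefficients with sequences of subexponential growth.

The ordered basis identifies $H$ with $\bZ_p^{3f}$, and the $b^\alpha$ are dual to the Mahler basis.
Hence $\mu$ is a continuous linear form on locally analytic functions $\varphi:H\to E$, and $\mu(\varphi)=\sum_\iota m_\iota(\varphi)$.
Taking for $\varphi$ the matrix coefficients of $V_\lambda$ proves the first claim.

Now assume that the sums vanish, so that $\mu$ kills the matrix coefficients of every algebraic representation of $B^\times/L^\times$.
In particular it kills all polynomials in the entries of the conjugation action $H\to\End_{\bZ_p}(\fA)\cong\bZ_p^{16f^2}$.
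This map is a closed embedding of $p$-adic manifolds.
So any locally analytic function on $H$ extends to one on $\bZ_p^{16f^2}$, where it is a limit of polynomials by Amice's theorem.
Therefore $\mu=0$.

Consequently every sufficiently large partial sum $\sum a_\alpha b^\alpha\in\Lambda[1/p]$ has $\val_{1/a}\geq1+d/a$.
Its terms with $\val(a_\alpha)\geq1$ add up to an element of~$p\Lambda$.
For $l\geq0$, its terms with $-l\leq\val(a_\alpha)<1-l$ have $\|\alpha\|>d+al$, and so add up to an element of $p^{-l}\Lambda_{d+al}$.
Only finitely many $l$ occur, and the lemma follows.
\end{proof}

\subsection{Expansion of the Casimir operators.}
Let $\xi_1^*,\dots,\xi_f^*$ be the basis of $L$ dual to $\xi_1,\dots,\xi_f$ under the trace form.
Since $L$ is unramified, the matrix $(\sigma(\xi_i^*))_{\sigma,i}$ lies in $\GL_f(\cO)$.
For $r\geq1$, put
\[
x_{\sigma,r}:=\sum_i\sigma(\xi_i^*)x_i^r,\qquad
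y_{\sigma,r}:=\sum_i\sigma(\xi_i^*)y_i^r,\qquad
z_{\sigma,r}:=\sum_i\sigma(\xi_i^*)z_i^r,
\]
so that $x_{\sigma,r},y_{\sigma,r}\in\Lambda_r$ and $z_{\sigma,r}\in\Lambda_{2r}$.
Define integers $d_h$ for $h\geq-1$ by
\[
d_{2n-1}:=2p^n,\qquad d_{2n}:=4p^n\qquad(n\geq0).
\]
Note that $d_{h+1}-d_h\to\infty$.

\begin{prop}\label{expansion}
For $\sigma\in\cJ$ there are elements $\theta_{\sigma,h}\in\Lambda_{d_h}$, for $h\geq-1$, such that:
\begin{enumerate}
\item the series $\sum_hp^{-h}\theta_{\sigma,h}$ converges to $\Omega_\sigma(\lambda)$ in $\End_E(V_\lambda)$, for every~$\lambda$;
\item modulo $\Lambda_{d_h+1}$ we have
\[
\theta_{\sigma,h}\equiv
\begin{cases}
u_\sigma x_{\sigma,p^n}^2-y_{\sigma,p^n}^2&\text{if }h=2n-1,\\
z_{\sigma,p^n}^2&\text{if }h=2n.
\end{cases}
\]
\end{enumerate}
\end{prop}

\begin{proof}
The idempotent of $L\otimes_{\bQ_p}E$ attached to $\sigma$ is $\sum_i\xi_i\otimes\sigma(\xi_i^*)$, and $\xi_iX\in\mathfrak g$ acts on $V_\lambda$ by the convergent series $\log(1+x_i)$.
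Hence $X_\sigma$ acts by $\sum_{r\geq1}(-1)^{r-1}x_{\sigma,r}/r$, and likewise for $Y_\sigma$ and~$Z_\sigma$.
By \eqref{Casimir}, $\Omega_\sigma$ acts by
\[
\sum_{r,s\geq1}\frac{(-1)^{r+s}}{rs}\,z_{\sigma,r}z_{\sigma,s}
+\sum_{r,s\geq1}\frac{(-1)^{r+s}p}{rs}\,\bigl(u_\sigma x_{\sigma,r}x_{\sigma,s}-y_{\sigma,r}y_{\sigma,s}\bigr).
\]
Each term is a rational coefficient times an element of $\Lambda_{2(r+s)}$ in the first sum, and of $\Lambda_{r+s}$ in the second.
Call $2(r+s)$, respectively $r+s$, the degree of the term.
Take the terms whose rational coefficient has valuation~$-h$, multiply them by~$p^h$, and let $\theta_{\sigma,h}$ be their sum.
This sum converges in~$\Lambda$, and (1) holds.

If $\val(rs)=2n$, then $r+s\geq2p^n$, with equality only for $r=s=p^n$.
If $\val(rs)=2n-1$, then $p^n$ divides $r$ or~$s$, and so $r+s>p^n$.

For $h=2n-1$, the second sum contributes the terms with $\val(rs)=2n$.
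Among them, $r=s=p^n$ has degree $2p^n$ and the others have larger degree.
The first sum contributes the terms with $\val(rs)=2n-1$, which have degree $>2p^n$.

For $h=2n$, the first sum contributes the terms with $\val(rs)=2n$.
Among them, $r=s=p^n$ has degree $4p^n$ and the others have larger degree.
The second sum contributes the terms with $\val(rs)=2n+1$, which have degree $>p^{n+1}>4p^n$, as $p\geq5$.
This proves that $\theta_{\sigma,h}\in\Lambda_{d_h}$, and proves~(2).
\end{proof}

\section{Dimension bounds.}\label{bounds}

In this section $M$ is a nonzero finite free $\Lambda$-module, and $R$ is a commutative local $\cO$-algebra, with maximal ideal $\fm_R$ and residue field~$\bF$, acting on $M$ by $\Lambda$-linear endomorphisms.
We put $\lbar M:=M/\fm_RM$.

\subsection{The lower bound.}

\begin{prop}\label{lower}
For all $n\geq3$ we have $\dim_\bF\lbar M_{H_{2n}}\geq q^{2n-12}$.
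\end{prop}

\begin{proof}
Let $\chi$ be the character of Lemma~\ref{orbit}.
Let $E'/E$ be a finite extension containing its values, with ring of integers $\cO'$ and residue field~$\bF'$.
Then $P:=\Hom_\cO(M_{H_{2n}},\cO')$ is a nonzero finite free $\cO'[H/H_{2n}]$-module with a commuting action of~$R$.
So the $\chi$-eigenspace of $H_n$ in $P[1/p]$ is nonzero and $R$-stable.
After enlarging~$E'$, it contains an eigenvector for~$R$, with eigencharacter $\kappa:R\to\cO'$.

The $H$-translates of this vector are again $\kappa$-eigenvectors, and they transform under $H_n$ by at least $q^{2n-12}$ distinct characters.
Hence the $\kappa$-eigenspace $P_\kappa\subset P$ has rank at least $q^{2n-12}$.
Since $P/P_\kappa$ is torsion-free, $P_\kappa\otimes_{\cO'}\bF'$ injects into $P\otimes_{\cO'}\bF'$.
The kernel of $R\to\cO'\to\bF'$ is a maximal ideal, hence equals~$\fm_R$.
So the image of this injection lies in
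\[
(P\otimes_{\cO'}\bF')[\fm_R]=\Hom_\bF(\lbar M_{H_{2n}},\bF').\qedhere
\]
\end{proof}

\subsection{The upper bound.}
Assume now that $R=\cO[\![t_1,\dots,t_\nu]\!]$.
The $R$-module $M/\Lambda_1M$ has finite cardinality, so it is killed by $\fm_R^e$ for some $e\geq1$.
Since $R$ commutes with~$\Lambda$, it follows that
\begin{equation}\label{nilpotent}
\fm_R^{ed}M\subset\Lambda_dM\qquad(d\geq0).
\end{equation}
A series $\sum_\beta c_\beta t^\beta\in E[\![t_1,\dots,t_\nu]\!]$ converges on the open unit polydisc if and only if $\val(c_\beta)+\epsilon|\beta|\to\infty$ for every $\epsilon>0$.
By \eqref{nilpotent}, the family $(c_\beta t^\beta m)_\beta$ then satisfies the growth condition of Lemma~\ref{density}, for each $m\in M$.
In particular, such a series acts on $\Hom_\Lambda(M,V_\lambda)$.

\begin{defn}\label{interpolates}
We say that $R$ \emph{interpolates the Casimir operators} on $M$ if, for each $\sigma\in\cJ$, there is a series $c_\sigma=\sum_\beta c_{\sigma,\beta}t^\beta$, convergent on the open unit polydisc, which acts on $\Hom_\Lambda(M,V_\lambda)$ by the scalar $\Omega_\sigma(\lambda)$ for every~$\lambda$.
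\end{defn}

The following proposition is the main step.

\begin{prop}\label{key}
Assume that $R$ interpolates the Casimir operators on~$M$.
Then $\theta_{\sigma,h}\lbar M\subset\Lambda_{d_h+1}\lbar M$ for all $\sigma\in\cJ$ and all sufficiently large~$h$.
\end{prop}

\begin{proof}
We first enlarge $M$ to a module $N$ in which $c_\sigma$ has bounded denominators, and which still maps onto~$\lbar M$.
Filter the polynomial ring $\Lambda[t_1,\dots,t_\nu]$ by the powers of the ideal $(\varpi,t_1,\dots,t_\nu)$.
Its Rees ring is generated over $\Lambda$ by finitely many central elements, hence is left Noetherian.
Lemma~\ref{AR}, with $d=1$, gives $a_0\geq1$ such that
\begin{equation}\label{firstAR}
M\cap\sum_{l\geq0}p^{-l}\fm_R^{1+a_0l}M=\fm_RM .
\end{equation}
Put $k:=a_0+1$, and define $\Lambda$-submodules of $M[1/p]$ by
\[
N:=\sum_{l\geq0}p^{-l}\fm_R^{kl}M,\qquad N^+:=\fm_RM+\sum_{l\geq1}p^{-l}\fm_R^{kl}M .
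\]
Then $N=M+N^+$.
Since $kl\geq1+a_0l$ for $l\geq1$, equation \eqref{firstAR} gives $M\cap N^+=\fm_RM$.
Hence the projection $M\to\lbar M$ extends to a $\Lambda$-linear map
\[
\operatorname{pr}:N\to N/N^+\cong\lbar M .
\]
Moreover $t^\beta M\subset p^{\lfloor|\beta|/k\rfloor}N$, and $\val(c_{\sigma,\beta})+|\beta|/k$ is bounded below.
So for all large $h$ we have
\begin{equation}\label{bounded}
p^hc_{\sigma,\beta}t^\beta M\subset pN\qquad\text{for all }\sigma\text{ and }\beta .
\end{equation}

Next we deal with the denominators of the Casimir operator.
The module $N$ is finitely generated over a polynomial ring $\Lambda[\tau_1,\dots,\tau_s]$, whose central variables act as $p^{-1}$ times the monomials of degree $k$ in $\varpi,t_1,\dots,t_\nu$.
Filter this ring by the ideals $\Lambda_d[\tau_1,\dots,\tau_s]$.
Its Rees ring is a polynomial ring over that of~$\Lambda$, hence is left Noetherian.
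Lemma~\ref{AR} gives $a\geq1$ such that
\begin{equation}\label{secondAR}
N\cap\sum_{l\geq0}p^{-l}\Lambda_{d+al}N=\Lambda_dN\qquad\text{for all }d\geq0 .
\end{equation}
Neither $N$ nor $a$ depends on~$h$.
Since $d_{h+1}-d_h\to\infty$, for all large $h$ we have
\begin{equation}\label{gaps}
d_{h+l}\geq d_h+1+al\qquad\text{for all }l\geq1 .
\end{equation}

Fix $h\geq0$ satisfying \eqref{bounded} and \eqref{gaps}, and put
\[
Q:=pN+\sum_{l\geq0}p^{-l}\Lambda_{d_h+1+al}N .
\]
Given $\sigma\in\cJ$ and $m\in M$, consider the family consisting of the elements
\[
p^{h-h'}\theta_{\sigma,h'}m\quad(h'\geq-1)\qquad\text{and}\qquad-p^hc_{\sigma,\beta}t^\beta m\quad(\beta\in\bZ_{\geq0}^\nu).
\]
It satisfies the growth condition of Lemma~\ref{density}, by \eqref{nilpotent} and because $h'/d_{h'}\to0$.
For $\phi\in\Hom_\Lambda(M,V_\lambda)$, the images of the elements of the first kind add up to $p^h\Omega_\sigma(\lambda)\phi(m)$, by Proposition~\ref{expansion}(1).
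The images of those of the second kind add up to the negative of this, by Definition~\ref{interpolates}.
By Lemma~\ref{density}, some finite partial sum which includes the member $\theta_{\sigma,h}m$ lies in~$Q$.

Every other member of the family lies in~$Q$.
Indeed, those with $h'<h$ lie in~$pM$, those with $h'>h$ are covered by \eqref{gaps}, and those of the second kind are covered by \eqref{bounded}.
We conclude from \eqref{secondAR} that
\[
\theta_{\sigma,h}m\in N\cap Q=pN+\Lambda_{d_h+1}N .
\]
Applying $\operatorname{pr}$, which kills~$pN$, proves the proposition.
\end{proof}

\begin{prop}\label{upper}
Assume that $R$ interpolates the Casimir operators on~$M$, and let $T:=\exp(\cO_LX)\subset H$.
Then $C:=\dim_\bF\lbar M_T$ is finite, and $\dim_\bF\lbar M_{H_n}\leq Cq^{n-2}$ for all $n\geq3$.
\end{prop}

\begin{proof}
The graded module $\gr\lbar M:=\bigoplus_d\Lambda_d\lbar M/\Lambda_{d+1}\lbar M$ is generated by its finite-dimensional degree zero part over the commutative ring $\bF[x_i,y_i,z_i:1\leq i\leq f]$.
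By Proposition~\ref{key}, for large $h$ the class of $\theta_{\sigma,h}$ in $\gr^{d_h}\Lambda$ kills the degree zero part, hence all of $\gr\lbar M$.
By Proposition~\ref{expansion}(2), there is therefore a power $r$ of $p$ such that $\gr\lbar M$ is killed by
\[
u_\sigma x_{\sigma,r}^2-y_{\sigma,r}^2\qquad\text{and}\qquad z_{\sigma,r}^2\qquad\text{for all }\sigma\in\cJ .
\]
So $y_{\sigma,r}$ and $z_{\sigma,r}$ act nilpotently on $\gr\lbar M/\sum_ix_i\gr\lbar M$.
Since $(\sigma(\xi_i^*))$ is invertible, the same holds for $y_i^r$ and~$z_i^r$, and this quotient is finite-dimensional.

It follows that $\Lambda_d\lbar M\subset\sum_ix_i\lbar M+\Lambda_{d+1}\lbar M$ for all large~$d$.
The subspace $\sum_ix_i\lbar M$ is compact, hence closed, and so it contains $\Lambda_d\lbar M$ for large~$d$.
Thus $\lbar M_T=\lbar M/\sum_ix_i\lbar M$ is finite-dimensional.
By Nakayama's lemma, $\lbar M_{H_n}$ is generated by $C$ elements over the local ring $\bF[T/(T\cap H_n)]$, which has dimension~$q^{n-2}$ over~$\bF$.
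\end{proof}

\section{Global applications.}\label{global}

Let $p,F,v,D,K^v$ be as in the introduction, and take $L=F_v$ and $B=D_v$.
Write $\cG:=(D\otimes_F\bA_F^\infty)^\times$ and $\cZ:=(\bA_F^\infty)^\times$.
Let $\psi:\cZ/F^\times\to\cO^\times$ be a continuous character of finite order.
Let $W$ be a finite free $\cO$-module with a smooth action of $K^v\cZ$, in which $\cZ$ acts by~$\psi^{-1}$.
For $A\in\{\cO,\bF\}$, let $S(A)$ be the space of continuous functions
\[
\varphi:D^\times\backslash\cG\to W\otimes_\cO A\quad\text{with}\quad\varphi(gk)=k^{-1}\varphi(g)\text{ for all }k\in K^v\cZ .
\]
From now on $\pi:=S(\bF)$.
By Lemma~\ref{free} below, $\pi$ is admissible and equals $S(\cO)/\varpi$.

Let $\Sigma$ be a finite set of finite places, containing those above~$p$, such that for $w\notin\Sigma$ the algebra $D_w$ is split and $K^v$ contains a maximal compact subgroup of $D_w^\times$ acting trivially on~$W$.
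Then $\bT:=\cO[T_w,S_w^{\pm1}:w\notin\Sigma]$ acts on~$S(\cO)$.
To allow for further Hecke operators, let $\bT'$ be any commutative $\bT$-algebra with an action on $S(\cO)$ that extends the action of $\bT$ and commutes with~$D_v^\times$.
Let $\fm'\subset\bT'$ be a maximal ideal with residue field~$\bF$, and let $\fm$ be its preimage in~$\bT$.
We normalize Galois representations so that $\Frob_w$ has trace $T_w$ and determinant $(\mathbf Nw)S_w$.
The other usual normalizations differ from this one by a twist or a dual, which does not affect irreducibility.

\begin{thm}\label{precise}
If $\pi[\fm']\neq0$ and $\lbar r_\fm$ is absolutely irreducible, then $\dim_{D_v^\times}\pi[\fm']=[F_v:\bQ_p]$.
\end{thm}

The precise form of the main theorem in \cite[Section~5]{DL} is the case where, in the notation used there, $W$ is the dual of~$\mathcal L^v$, $\Sigma=S\cup\{w_1\}$, $\bT'=\bT[T_{w_1}]$ and $\fm'=\fm_{Q_0}$.

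Theorem~\ref{main} is also a special case.
Indeed, $F^\times$ and the ideles that are trivial at $\Sigma$ generate a dense subgroup of~$\cZ$, by weak approximation.
Since the $S_w$ act by scalars on the eigenspace in Theorem~\ref{main}, the group $\cZ$ acts on it by a smooth character, trivial on $F^\times(K^v\cap\cZ)$.
We take $\psi$ to be the Teichm\"uller lift of this character, $W=\cO$ with trivial action of~$K^v$, and $\bT'=\bT$.

\subsection{Completed homology.}

\begin{lemma}\label{free}
The $\Lambda$-module $\widetilde M:=\Hom_\cO(S(\cO),\cO)$ is finite free, $\pi=S(\cO)/\varpi$, and $\widetilde M/\varpi$ is the $\bF$-linear dual $\pi^\vee$ of~$\pi$.
\end{lemma}

\begin{proof}
By \eqref{centre}, the subgroup $K^v\cZ H=K^v\cZ\times H$ is open in~$\cG$.
So $\cG$ is a finite disjoint union of double cosets $D^\times g_iK^v\cZ H$.
Each group $(g_i^{-1}D^\times g_i\cap K^v\cZ H)/F^\times$ is finite, since $D$ is totally definite.
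Projection to $D_v^\times/F_v^\times$ embeds it in $HF_v^\times/F_v^\times\cong H$, which is torsion-free, so it is trivial.
Hence $\varphi\mapsto(h\mapsto\varphi(g_ih))_i$ is an $H$-equivariant isomorphism from $S(A)$ to $\bigoplus_iC(H,W\otimes_\cO A)$, where $C$ denotes continuous functions.
All three claims follow.
\end{proof}

Let $\widehat\bT$ and $\widehat\bT'$ be the closures of the images of $\bT$ and $\bT'$ in $\End_\Lambda(\widetilde M)$.
These are commutative profinite rings.
In each, the kernel of the action on $\widetilde M/\Lambda_1\widetilde M$ is an open, topologically nilpotent ideal, so each is a finite product of local rings.
Submodules of $\widetilde M$ are finitely generated, hence closed, and so
\[
\widetilde M/\fm\widetilde M=\pi[\fm]^\vee,\qquad\widetilde M/\fm'\widetilde M=\pi[\fm']^\vee .
\]
We assume the hypotheses of Theorem~\ref{precise} from now on.
Both quotients are then nonzero, and $\widehat\bT$, $\widehat\bT'$ act on them, respectively, through~$\bF$.
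This singles out local factors $\widehat\bT_\fm$ and $\widehat\bT'_{\fm'}$.
Let $M$ and $M'$ be the corresponding direct summands of~$\widetilde M$.
They are nonzero and finite free over the local ring~$\Lambda$.
Their quotients by the maximal ideals of $\widehat\bT_\fm$ and $\widehat\bT'_{\fm'}$ are $\pi[\fm]^\vee$ and $\pi[\fm']^\vee$.

\subsection{Galois representations.}\label{Galois}
We recall three standard facts.

\begin{enumerate}
\item For an open subgroup $H'\subset H$, the space
\[
\Hom_{\cO[\![H']\!]}(\widetilde M,V_\lambda)=(S(\cO)\otimes_\cO V_\lambda)^{H'}
\]
consists of classical automorphic forms on $D^\times$ with central character~$\psi$.
Their weight is $2\lambda_\sigma+2$ at $\sigma\in\cJ$, and $2$ at the other embeddings $F\to\lbar E$.
The algebra $\bT$ acts semisimply on this space.
As $\lbar r_\fm$ is absolutely irreducible, each eigensystem $\kappa$ in it that lifts $\fm$ comes from a cuspidal Hilbert eigenform, by the Jacquet--Langlands correspondence.
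It has an associated representation $\rho_\kappa:\Gal_F\to\GL_2(\lbar E)$, unramified at the finite places outside~$\Sigma$ \cite{Car86,Tay}.
This representation is Hodge--Tate at~$v$, and its two $\sigma$-labelled weights differ by $2\lambda_\sigma+1$ \cite[Theorem~1]{Ski}.

\item The ring $\widehat\bT_\fm$ is the inverse limit of its images in $\End_\cO(M_{H_n})$, which are reduced Hecke algebras of parallel weight~$2$.
By (1) and Carayol's theorem on descent to the ring of traces \cite{Car94}, each of these is a quotient of the universal ring for deformations of $\lbar r_\fm$ unramified outside $\Sigma$ and infinity, compatibly in~$n$.
That ring is Noetherian \cite{Maz}.
Hence there are a continuous surjection $R=\cO[\![t_1,\dots,t_\nu]\!]\to\widehat\bT_\fm$, and a continuous representation $\rho:\Gal_F\to\GL_2(\widehat\bT_\fm)$ with $\operatorname{tr}\rho(\Frob_w)=T_w$ for $w\notin\Sigma$.

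\item Let $A$ be a reduced affinoid $E$-algebra, and let $\Gal_L\to\GL_2(A)$ be a continuous representation.
By Sen's theorem (\cite{Sen88,Sen93}, see also \cite[Section~4.1]{BC}), there is a monic quadratic polynomial over $L\otimes_{\bQ_p}A=\prod_{\sigma\in\cJ}A$ which specializes at every point to the characteristic polynomial of the Sen operator.
In particular, at a Hodge--Tate point, the discriminant of its $\sigma$-component is the square of the difference of the two $\sigma$-labelled weights.
\end{enumerate}

\begin{prop}\label{Sen}
The ring $R$ of~\textup{(2)} interpolates the Casimir operators on~$M$.
\end{prop}

\begin{proof}
Let $\mathfrak X$ be the reduced rigid generic fibre of $\operatorname{Spf}\widehat\bT_\fm$.
It is a closed analytic subspace of the open unit polydisc with coordinates $t_1,\dots,t_\nu$.
Apply (3) to $\rho|_{\Gal_L}$ over the affinoid opens of~$\mathfrak X$.
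The discriminants of the $\sigma$-components are determined by their values at points, so they glue to an analytic function $\delta_\sigma$ on~$\mathfrak X$.
Coherent sheaves on the open polydisc have no higher cohomology \cite[Satz~2.4]{Kie}.
Hence $\delta_\sigma$ extends to a power series converging on the whole open polydisc.
Put
\[
c_\sigma:=p^6u_\sigma(\delta_\sigma-1).
\]

By (1), the space $\Hom_\Lambda(M,V_\lambda)\otimes_E\lbar E$ has a basis of eigenvectors for~$\bT$.
By continuity they are eigenvectors for $\widehat\bT_\fm$, and each eigencharacter $\kappa$ is a point of~$\mathfrak X$.
The specialization of $\rho$ at $\kappa$ is irreducible and has the same Frobenius traces as~$\rho_\kappa$, so the two are isomorphic.
Therefore $\delta_\sigma(\kappa)=(2\lambda_\sigma+1)^2$.
By \eqref{eigenvalue}, $c_\sigma$ acts on each of the eigenvectors by $c_\sigma(\kappa)=\Omega_\sigma(\lambda)$.
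\end{proof}

\subsection{Conclusion.}

\begin{proof}[Proof of Theorem~\ref{precise}]
The pro-$p$ group $1+p\cO_L$ acts on $\pi$ by a smooth character with values in~$\bF^\times$, hence trivially.
So $\pi^{U_n}=\pi^{H_n}$, by \eqref{centre}.
Proposition~\ref{lower}, applied to $M'$ and $\widehat\bT'_{\fm'}$, gives
\[
\dim_\bF\pi[\fm']^{U_{2n}}\geq q^{2n-12}\qquad(n\geq3).
\]
By Proposition~\ref{Sen} we can apply Proposition~\ref{upper} to $M$ and~$R$, and we obtain a constant $C$ such that
\[
\dim_\bF\pi[\fm']^{U_n}\leq\dim_\bF\pi[\fm]^{U_n}\leq Cq^{n-2}\qquad(n\geq3).
\]
Since $q=p^f$, Section~\ref{dimension} shows that $\dim_{D_v^\times}\pi[\fm']=f=[F_v:\bQ_p]$.
\end{proof}

\end{document}
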